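# On the spectra of two-point boundary value problems for ordinary differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sequences are spectra of two-point boundary value problems of order $n\ge3$. The only restriction is that a disk of radius $t$ contain $O(t^{1/n})$ terms. In particular, the spectrum can be finite and nonempty. All these spectra arise from one set of boundary conditions and analytic potentials. For these conditions, the potentials with finitely many root functions and the potentials with a complete root function system are both dense.

&nbsp;

This paper deals with the equation
$$u^{(n)}+p_2(x)u^{(n-2)}+\dots+p_n(x)u=\lambda u,\qquad 0<x<\ell, \tag{1}$$
where the $p_k$ are complex-valued and summable, under $n$ linearly independent conditions
$$\sum_{j=0}^{n-1}\big(\alpha_{ij}u^{(j)}(0)+\beta_{ij}u^{(j)}(\ell)\big)=0,\qquad i=1,\dots,n. \tag{2}$$
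A.S. Makin [1] showed that, for a large class of regular second-order problems, the multiplicities of the eigenvalues decide whether the root functions form a basis. He asked which potentials produce the required multiplicities. We take up the general form of this question: *which sequences, with which multiplicities, are spectra of problems (1), (2)?* Much is known for $n=2$ [2–4]. For $n\ge3$, to our knowledge, not even an example of a finite nonempty spectrum has been given (see [5–7] and the discussion after Theorem 3).

Theorem 1 answers the question for every $n\ge3$. Theorem 2 concerns the root function systems, and Theorem 3 describes the spectra on a fixed interval for even $n$. At the end we return to the problem posed in [1].

By $\Delta(\lambda)$ we denote the characteristic determinant, formed from the solutions with unit Cauchy data at $x=0$. It is an entire function. If $\Delta\not\equiv0$, its zeros are the eigenvalues, and their orders are the algebraic multiplicities [8]. By the *spectrum* we mean this sequence of zeros, repeated according to multiplicity. Problems with $\Delta\equiv0$ are left aside.

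Let $n\ge3$, $\omega=e^{2\pi i/n}$ and $\lambda=\rho^n$. All our examples are problems of the form
$$u^{(n)}+q(x)u=\lambda u,\qquad u^{(j)}(0)=\omega^ju^{(j)}(\ell),\quad j=0,\dots,n-1. \tag{3}$$
Put $z=x+z_0$, where $z_0=\ell/(\omega-1)$, and regard $q$ as a function of $z$. The interval becomes the side $[z_0,\omega z_0]$ of the regular polygon $G$ with vertices $\omega^kz_0$. This polygon has center $0$ and inradius
$$r_0=\frac{\ell}{2}\cot\frac{\pi}{n}>0 .$$
For problem (3) we have
$$\Delta(\lambda)=\det(I-CT),\qquad C=\operatorname{diag}(1,\omega,\dots,\omega^{n-1}), \tag{4}$$
where $T$ takes the Cauchy data of a solution at $z_0$ to its Cauchy data at $\omega z_0$. Formula (4) also makes sense for any smooth path $\gamma$ from a point $z_1$ to $\omega z_1$ on which $q$ is summable. We need its expansion in powers of $q$.

For $0\le k\le n$ set
$$h_k(\rho)=\max_{|A|=k}\operatorname{Re}\Big(\rho\sum_{i\in A}\omega^i\Big),\qquad h=\max_kh_k,$$
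where $A$ runs over the subsets of $\{0,\dots,n-1\}$. The maximum defining $h_k$ is attained on $k$ cyclically consecutive indices. Since $(\omega^k-1)z_0=\ell(1+\omega+\dots+\omega^{k-1})$, we have
$$\ell h_k(\rho)=\max_{z\in G}\operatorname{Re}\big(\rho(\omega^k-1)z\big). \tag{5}$$
We also put
$$N_j=nj+n-1,\qquad \sigma_j=\sum_{s=1}^{n-1}(\omega^s-1)^{N_j},\qquad \tau=\max_s|\omega^s-1| .$$
Thus $\tau=2$ for even $n$ and $\tau=2\cos(\pi/2n)$ for odd $n$. The letter $c$ stands for various positive constants.

**Lemma 1.** *Determinant (4), taken along $\gamma$, equals $\Delta_1[q]+R[q]$, where*
$$\Delta_1[q](\lambda)=\frac{1}{n\rho^{n-1}}\sum_{k,l=0}^{n-1}\omega^k\int_\gamma q(z)e^{\rho(\omega^l-\omega^k)z}dz
=\sum_{j=0}^\infty\frac{\sigma_j\lambda^j}{N_j!}\int_\gamma q(z)z^{N_j}dz, \tag{6}$$
$$|R[q](\lambda)|\le c\,\eta^2e^{c\eta}\max_k\exp\int_\gamma h_k(\rho\,dz),\qquad \eta=|\rho|^{1-n}\int_\gamma|q|\,|dz|. \tag{7}$$
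*Here $c$ depends only on $n$.*

Proof. Introduce unknowns $v_k$, indexed modulo $n$, by $\rho^{-j}u^{(j)}=\sum_k\omega^{jk}v_k$, $0\le j<n$. The equation becomes
$$v'=(\rho\Omega+\rho^{1-n}qB)v,\qquad \Omega=\operatorname{diag}(\omega^k),\quad B_{kl}=-\omega^k/n, \tag{8}$$
and $C$ becomes the cyclic shift $S:e_k\mapsto e_{k+1}$. If $V$ is the transfer matrix of (8) along $\gamma$, then
$$\Delta=\det(I-SV)=\sum_{k=0}^n(-1)^k\operatorname{tr}\big(\wedge^kS\cdot\wedge^kV\big).$$
The exterior power $\wedge^kV$ is the transfer matrix of a system of the form (8). In that system $\Omega$ is replaced by the diagonal matrix with entries $\sum_{i\in A}\omega^i$, $|A|=k$, and $B$ is replaced by another constant matrix.

Solve that system by successive approximations. On any subarc, the unperturbed transfer matrix has norm at most $\exp\int h_k(\rho\,dz)$, the integral being taken over the subarc. Hence the term of degree $m$ in $q$ has norm at most
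$$\frac{(c\eta)^m}{m!}\exp\int_\gamma h_k(\rho\,dz).$$
Summing over $m\ge2$ gives (7).

It remains to compute the terms of degrees 0 and 1. Write $V=e^{\rho\omega z_1\Omega}Ue^{-\rho z_1\Omega}$. Then $U=I+U_1+\cdots$, where
$$(U_1)_{kl}=-\frac{\omega^k}{n\rho^{n-1}}\int_\gamma q(z)e^{\rho(\omega^l-\omega^k)z}dz .$$
Since $Se^{\rho\omega z_1\Omega}=e^{\rho z_1\Omega}S$, we have $\Delta=\det(I-SU)$. The term of degree 0 is $\det(I-S)=0$. The adjugate of $I-S$ is $I+S+\dots+S^{n-1}$, and all its entries equal 1. So the term of degree 1 is $-\sum_{k,l}(U_1)_{kl}$, which is the first expression in (6). To get the second, put $l=k+s$, expand the exponential, and sum over $k$. ∎

**Lemma 2.** *For all $j\ge0$ we have $|\sigma_j|\ge c\,\tau^{N_j}$.*

Proof. Write $N=N_j$, and first let $j\to\infty$. For even $n$ the term $s=n/2$ dominates, and $\sigma_j=-2^N(1+o(1))$.

For $n=2m+1$ the dominant terms are $s=m$ and $s=m+1$. Their sum is
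$$2\operatorname{Re}\frac{(\omega^m-1)^{n(j+1)}}{\omega^m-1}.$$
The numerator has modulus $\tau^{N+1}$. It is real or purely imaginary, because $(\omega^m-1)^n$ is purely imaginary. Both the real and the imaginary part of $(\omega^m-1)^{-1}=-\frac12-\frac i2\cot\frac{\pi m}{n}$ are nonzero. This proves the estimate for large $j$.

It remains to show that no $\sigma_j$ vanishes. By the binomial formula,
$$\sigma_j=(-1)^Nn\sum_k(-1)^{nk}\binom{N}{nk}.$$
For even $n$ all the terms have the same sign. For odd $n$ we have $\sigma_j=\pm n\,w_N(-N)$, where
$$w_N(y)=\sum_{k\in\mathbb Z}(-1)^k\binom{N}{(N+y)/2+nk},\qquad y\equiv N\pmod 2 .$$
These numbers, defined for every $N\ge0$, satisfy
$$w_N(-y)=w_N(y),\qquad w_N(y+2n)=-w_N(y),\qquad w_{N+1}(y)=w_N(y-1)+w_N(y+1).$$
In particular, they vanish at $y=\pm n$. Therefore, for $|y|<n$, the number $w_N(y)$ counts the walks from $0$ to $y$ with $N$ steps $\pm1$ that stay in $(-n,n)$. It is positive if also $|y|\le N$. Since $N_j\equiv-1\pmod n$, the number $-N_j$ is congruent modulo $2n$ to some $y$ with $|y|\le n-1\le N_j$. Hence $\sigma_j\ne0$. ∎

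Now fix $r$ with $0<r<r_0$. Let $\mathcal A$ be the space of functions $q$ that are holomorphic for $r<|z|<\infty$, continuous for $|z|\ge r$, and satisfy $q(\omega z)=q(z)$. Put $\|q\|=\max_{|z|=r}|q(z)|$, and let $a_j(q)$ be the Laurent coefficient of $z^{-nj-n}$. Every $q\in\mathcal A$ is holomorphic near $[z_0,\omega z_0]$, so it is an admissible potential in (3).

**Lemma 3.** *For $q\in\mathcal A$ the characteristic determinant of problem (3) is*
$$\Delta(\lambda)=\sum_{j=0}^\infty\Gamma_j\big(a_j(q)+Q_j(q)\big)\lambda^j,\qquad \Gamma_j=\frac{2\pi i\,\sigma_j}{n\,N_j!}, \tag{9}$$
*where $Q_j(0)=0$. If $\|q\|,\|\tilde q\|\le\delta\le M$, then*
$$r^{-nj}|Q_j(q)-Q_j(\tilde q)|\le c_M\,\delta\,\|q-\tilde q\|\,(j+1)^{3/2-n}. \tag{10}$$

Proof. Since $q(\omega z)=q(z)$, the map $u(z)\mapsto u(\omega z)$, defined by counterclockwise continuation, is a linear operator on the space of solutions. The matrix $CT$ represents it in the basis given by Cauchy data at $z_0$. The determinant in (4) does not depend on the basis. We may therefore replace the side of $G$ by an arc of angle $2\pi/n$ of any circle $|z|=r'>r$, and by continuity of the circle $|z|=r$. Let $\gamma$ be this last arc. Then $\int_\gamma qz^{N_j}dz=2\pi i\,a_j(q)/n$, so (6) gives the linear part of (9).

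The function $\theta\mapsto h_k(e^{i\theta})$ has period $2\pi/n$. On a suitable period $|\theta-\theta_0|\le\pi/n$ it equals
$$\frac{\sin(\pi k/n)}{\sin(\pi/n)}\cos(\theta-\theta_0).$$
Consequently, for every value of $\arg\rho$,
$$\int_\gamma h_k(\rho\,dz)=2r|\rho|\sin\frac{\pi k}{n}\le\tau r|\rho| . \tag{11}$$
The constant $\tau$ here is the same as in Lemma 2, and the argument depends on this coincidence.

Let $\|q\|\le2M$, and let $R_j$ be the coefficient of $\lambda^j$ in $R[q]$. Apply the Cauchy inequality on the circle $|\rho|=t=N/(\tau r)$, where $N=N_j$. By (7), (11) and Stirling's formula,
$$|R_j|\le c_M\|q\|^2t^{2-2n}e^{N}t^{-nj}\le c_M\|q\|^2N^{1-n}\Big(\frac{e\tau r}{N}\Big)^N\le c_M\|q\|^2N^{3/2-n}\frac{(\tau r)^N}{N!}.$$
By Lemma 2, the numbers $Q_j(q)=R_j/\Gamma_j$ satisfy
$$r^{-nj}|Q_j(q)|\le c_M\|q\|^2(j+1)^{3/2-n}.$$
Finally, $Q_j(\tilde q+\zeta(q-\tilde q))$ is an entire function of $\zeta$. Estimate its derivative at the points of $[0,1]$ by the Cauchy inequality on circles of radius $\delta/\|q-\tilde q\|$. This gives (10). ∎

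For a sequence $\Lambda$ of complex numbers, which may be empty, finite or infinite and may have repeated terms, put
$$D(\Lambda)=\limsup_{t\to\infty}\,t^{-1/n}\,\#\{k:|\lambda_k|\le t\}.$$

**Theorem 1.** *Let $n\ge3$. A sequence $\Lambda$ is the spectrum of some problem (1), (2) on some finite interval if and only if $D(\Lambda)<\infty$.*

*More precisely, suppose that*
$$\ell>\frac{2\pi D(\Lambda)}{\tau\cos(\pi/n)}. \tag{12}$$
*Then $\Lambda$ is the spectrum of problem (3) for a potential $q$ that is holomorphic in a neighborhood of $[0,\ell]$. The potential can be taken arbitrarily small in the uniform norm. In particular, on any given interval, every finite set with arbitrarily assigned multiplicities is a spectrum.*

Proof. *Necessity.* The substitution used in Lemma 1 turns (1) into a system $v'=(\rho\Omega+P)v$, where $\int_0^\ell\|P\|dx=O(|\rho|^{-1})$ for $|\rho|\ge1$. Passing to exterior powers as before, we see that each minor of $T$ is bounded by a power of $|\rho|$ times $e^{\ell h(\rho)}$. The characteristic determinant is a linear combination of these minors with constant coefficients. So, for some $K$,
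$$|\Delta(\rho^n)|\le c(1+|\rho|)^Ke^{\ell h(\rho)}. \tag{13}$$
If $\Delta\not\equiv0$, Jensen's formula gives $D(\Lambda)<\infty$.

*Sufficiency.* Let
$$f(\lambda)=\lambda^{m}\prod_{\lambda_k\ne0}\Big(1-\frac{\lambda}{\lambda_k}\Big)=\sum_jf_j\lambda^j,$$
where $m$ is the number of zero terms of $\Lambda$. If $\nu(t)$ counts the nonzero terms with $|\lambda_k|\le t$, then, as $\lambda\to\infty$,
$$\log|f(\lambda)|\le m\log|\lambda|+|\lambda|\int_0^\infty\frac{\nu(t)\,dt}{t(t+|\lambda|)}\le\Big(\frac{\pi D(\Lambda)}{\sin(\pi/n)}+o(1)\Big)|\lambda|^{1/n}.$$
Condition (12) says that $\pi D(\Lambda)/\sin(\pi/n)<\tau r_0$. So we can choose $r<r_0$ and $0<A<\tau r$ such that $|f(\rho^n)|\le ce^{A|\rho|}$. Then $|f_j|\le c(eA/nj)^{nj}$ for $j\ge1$. By Lemma 2, the numbers $b_j=f_j/\Gamma_j$ satisfy
$$r^{-nj}|b_j|\le c(j+1)^n\Big(\frac{A}{\tau r}\Big)^{nj}.$$
Hence $b=(b_j)$ belongs to the Banach space of sequences with finite norm $|a|=\sum_{j\ge0}r^{-nj}|a_j|$.

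To a sequence $a$ in this space we assign the potential
$$q_a(z)=\sum_{j\ge0}a_jz^{-nj-n}\in\mathcal A,\qquad \|q_a\|\le r^{-n}|a| .$$
Consider the system
$$a_j=\varepsilon b_j-Q_j(q_a),\qquad j=0,1,\dots \tag{14}$$
The series $\sum(j+1)^{3/2-n}$ converges because $n\ge3$. By (10), the right-hand side of (14) has Lipschitz constant $O(\varepsilon)$ on the ball $|a|\le2\varepsilon|b|$. For small $\varepsilon>0$ it is therefore a contraction of this ball into itself.

Let $a$ be its fixed point. By (9), problem (3) with the potential $q_a$ has
$$\Delta(\lambda)=\varepsilon f(\lambda).$$
Its spectrum is thus $\Lambda$, and $q_a=O(\varepsilon)$ uniformly on the interval. Theorem 1 is proved.

For example, in every order $n\ge3$ there is a problem with exactly one eigenvalue, and that eigenvalue is simple. There are also problems whose eigenvalues tend to infinity arbitrarily fast, in arbitrary directions, and with unbounded multiplicities. For even $n$, condition (12) reads $D(\Lambda)<(\ell/\pi)\cos(\pi/n)$, whereas regular problems have $D(\Lambda)=\ell/\pi$.

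Finite spectra are not confined to small potentials.

**Theorem 2.** *Let $n\ge3$, $\ell>0$ and $1\le p<\infty$.*

*(a) The potentials that are holomorphic near $[0,\ell]$ and for which problem (3) has a finite nonempty spectrum are dense in $L_p(0,\ell)$.*

*(b) If $q$ is absolutely continuous and $q(0)\ne q(\ell)$, then the root functions of problem (3) are complete in $L_2(0,\ell)$. These potentials are also dense in $L_p(0,\ell)$.*

Proof. (a) The map $z\mapsto z^n$ takes the side $[z_0,\omega z_0]$ onto a Jordan curve surrounding the origin, and it identifies only the endpoints. By Walsh's theorem [9], every continuous function on such a curve is a uniform limit of Laurent polynomials. So it suffices to approximate a Laurent polynomial $q_1$ in $z^n$.

We may assume that $\Delta'(0)\ne0$ for $q_1$. Indeed, for the potentials $\alpha q_1+\beta z^{-2n}$ the number $\Delta'(0)$ is an entire function of $(\alpha,\beta)$. It does not vanish identically, since it equals $\Gamma_1\beta+O(\beta^2)$ when $\alpha=0$.

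Fix $r<r_0$, and take $J$ so large that $a_j(q_1)=0$ for $j>J$. In the ball $|a|\le1$ of sequences supported on $j>J$, consider the system
$$a_j=-Q_j(q_1+q_a),\qquad j>J .$$
By (10), both the norm of the right-hand side and its Lipschitz constant are $O(J^{5/2-n})$. So for large $J$ there is a solution with $|a|=O(J^{5/2-n})$.

By (9), the determinant for $q_1+q_a$ is a polynomial of degree at most $J$. As $J\to\infty$, the potential $q_1+q_a$ tends to $q_1$ uniformly on the interval. Hence $\Delta'(0)\ne0$ for large $J$, and the polynomial is not constant.

(b) Extend $q$ to $\partial G$ by the rule $q(\omega z)=q(z)$. Formula (6) becomes
$$\Delta_1[q]=\frac1{n\rho^{n-1}}\sum_{s=1}^{n-1}\oint_{\partial G}q(z)e^{\rho(\omega^s-1)z}dz .$$
Let $\rho\to\infty$ along a ray on which the numbers $\operatorname{Re}\rho\omega^k$ are distinct and nonzero. Then $h_s(\rho)=h(\rho)$ for exactly one $s$, and for this $s$ the maximum in (5) is attained at a single vertex $z_*$. Integration by parts and dominated convergence give
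$$\Delta_1[q]=\frac{q(\ell)-q(0)+o(1)}{n(\omega^s-1)\rho^{n}}\,e^{\rho(\omega^s-1)z_*}.$$
By (7), $R[q]=O(|\rho|^{2-2n}e^{\ell h(\rho)})$. Since $2n-2>n$, it follows that $|\Delta|\ge c|\rho|^{-n}e^{\ell h(\rho)}$ far out on the ray.

Take Birkhoff's fundamental system $y_k=e^{\rho\omega^kx}(1+o(1))$ [8, §4], and divide each growing solution by $e^{\rho\omega^k\ell}$. The matrix of the boundary forms on this system has polynomially bounded entries. By the estimate just proved, its determinant is bounded below by a power of $|\rho|$.

The inhomogeneous equation has a particular solution given by a polynomially bounded kernel: integrate the decaying modes from $0$ and the growing modes from $\ell$. Cramer's rule now shows that the resolvent grows at most polynomially along the ray.

Only finitely many directions have been excluded. A densely defined operator has a complete system of root vectors if its resolvent is of Hilbert–Schmidt class and grows at most polynomially along five rays that divide the plane into angles less than $\pi/2$ [10, Corollary XI.6.31]. This gives completeness. The density assertion is clear. Theorem 2 is proved.

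Theorem 1 allows the length of the interval to depend on $\Lambda$. For even $n$ we can also describe all spectra of problem (3) on a fixed interval. From now on, $\Delta_1$ and $R$ are taken along the side $[z_0,\omega z_0]$. Let $Y$ be the Banach space of entire functions with finite norm
$$\|g\|_Y=\sup_\rho\,(1+|\rho|)^{2n-2}e^{-\ell h(\rho)}|g(\rho^n)| .$$

**Theorem 3.** *Let $n\ge4$ be even and let $1\le p\le\infty$. A sequence is the spectrum of problem (3) for some $q\in L_p(0,\ell)$ if and only if it is the zero sequence of a function $\Delta_1[\varphi]\not\equiv0$ of the form (6) with $\varphi\in L_p(0,\ell)$.*

*Every function in $Y$ has this form with a bounded $\varphi$. Consequently, after deletion of finitely many terms, the spectrum of any problem (1), (2) of order $n$ on $(0,\ell)$ becomes the spectrum of problem (3) with a bounded potential.*

Proof. For even $n$ we have $h=h_{n/2}$ and $G=-G$. So (5) gives
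$$\ell h(\rho)=\max_{w\in2G}\operatorname{Re}\rho w,\qquad 2r_0|\rho|\le\ell h(\rho)\le 2r_0|\rho|/\varkappa,\qquad \varkappa=\cos\frac\pi n. \tag{15}$$
We shall construct a bounded linear operator $E:Y\to L_\infty(0,\ell)$ with $\Delta_1[Eg]=g$.

First we show that the map
$$g=\sum_j g_j\lambda^j\ \longmapsto\ \tilde g=\sum_j\frac{2^{N_j}}{\sigma_j}g_j\lambda^j$$
is bounded in $Y$. Put $t_s=(\omega^s-1)/2$ and $e_j=\sum_{s\ne0,\,n/2}t_s^{N_j}$. In this sum $|t_s|\le\varkappa$. We have $\sigma_j=-2^{N_j}(1-e_j)\neq0$, and so
$$2^{N_j}/\sigma_j=-(1+e_j+d_j),\qquad |d_j|\le c\,\varkappa^{2N_j}.$$

Multiplying the coefficients by $t_s^{N_j}$ turns $g(\rho^n)$ into $t_s^{n-1}g((t_s\rho)^n)$. This operation is bounded in $Y$, because $h(t_s\rho)=h_s(\rho)\le h(\rho)$ by (5) and (15).

Next, by (15) and the Cauchy inequalities,
$$\Big|\sum_jd_jg_j\rho^{nj}\Big|\le c\|g\|_Y\,e^{A|\rho|}$$
for every fixed $A>2r_0\varkappa$. Taking $A<2r_0$, we see that multiplication by $d_j$ is bounded in $Y$ as well.

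Now consider the Borel transform (see [11]) of $\rho^{n-1}\tilde g(\rho^n)$:
$$F(w)=\sum_jN_j!\,\tilde g_j\,w^{-N_j-1}.$$
It continues analytically to the exterior of $2G$. In the half-plane $\operatorname{Re}(we^{i\theta})>\ell h(e^{i\theta})$ it equals
$$\int_0^{\infty e^{i\theta}}\rho^{n-1}\tilde g(\rho^n)e^{-\rho w}d\rho .$$
The integrand is at most $c\|g\|_Y(1+|\rho|)^{1-n}$ in modulus. Hence $F$ is bounded by $c\|g\|_Y$ and is continuous up to the sides of $2G$. Also $F(\omega w)=F(w)$. Therefore
$$N_j!\,\tilde g_j=\frac1{2\pi i}\oint_{\partial(2G)}F(w)w^{N_j}dw=\frac{n\,2^{N_j}}{\pi i}\int_{z_0}^{\omega z_0}F(2z)z^{N_j}dz .$$
By (6), the operator $(Eg)(z)=nF(2z)/(\pi i)$ has the required property.

By (7) and the maximum principle, $R[q]\in Y$ for every $q\in L_1$, and $\|R[q]\|_Y\le c\|q\|_{L_1}^2$ for $\|q\|_{L_1}\le1$. Thus
$$\Delta=\Delta_1\big[q+ER[q]\big], \tag{16}$$
which proves necessity.

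As in Lemma 3, the quadratic bound implies that $q\mapsto ER[q]$ has Lipschitz constant $O(\delta)$ on the ball of radius $\delta$ in $L_p$. So, given $\varphi\in L_p$, the equation $q+ER[q]=\varepsilon\varphi$ is solvable for small $\varepsilon>0$. By (16), its solution has $\Delta=\varepsilon\Delta_1[\varphi]$. This proves sufficiency.

Finally, let $\Delta\not\equiv0$ be the determinant of any problem (1), (2). If it has finitely many zeros, it is a polynomial and belongs to $Y$. Otherwise (13) shows that it belongs to $Y$ after division by sufficiently many of its linear factors. Theorem 3 is proved.

We do not obtain an analogous exact description on a fixed interval for odd $n$.

Let us compare these results with earlier work. The spectrum of problem (1), (2) is a priori empty, finite and nonempty, countable, or the whole plane. These four possibilities are listed in [5], where problems of even order with nonclassical spectral asymptotics are constructed. The question whether the second possibility occurs goes back at least to J. Locker [6]; see the survey [7].

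In two familiar cases it does not occur. For $n=2$, the determinant is $O(\lambda^{1/2})$ on the positive half-axis, so it cannot be a nonconstant polynomial. Thus the restriction $n\ge3$ in Theorem 1 is necessary. In our construction this is reflected by the fact that $r_0=0$ when $n=2$.

For the equation $u^{(n)}=\lambda u$, the determinant is a finite sum $\sum_\zeta P_\zeta(\rho)e^{\ell\rho\zeta}$, where the $P_\zeta$ are rational functions independent of $\ell$. If it is a polynomial, only the term $\zeta=0$ is present. The determinant then equals its value at $\ell=0$, which is a constant.

The alternative "empty or infinite" has also been put forward for broad classes of well-posed problems [12], and it has been quoted for two-point problems of arbitrary order. We have not examined the precise hypotheses of [12]. Theorem 1 shows that the alternative fails in every order $n\ge3$, even for invertible operators with analytic coefficients.

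Conditions that connect the endpoints through roots of unity were used by V.A. Sadovnichii and B.E. Kanguzhin [13] and by A.M. Akhtyamov [14] to obtain problems whose spectrum is the whole plane. Problem (3) with $q=0$ is of this kind. The correction of high-order coefficients in Theorem 2(a) is modelled on the proof of the density of finite-gap potentials in [15]. V.A. Il'in [16] showed that the form of the boundary conditions does not determine the basis property. By Theorem 2, it does not even determine whether there are infinitely many root functions.

We finish with the problem posed in [1], to which the argument of Theorem 2(a) applies in a simpler form. Consider $u''-q(x)u+\mu^2u=0$ on $(0,1)$ with regular but not strongly regular boundary conditions. In the notation of [1] for the minors of the boundary matrix, suppose that $A_{14}\ne A_{23}$. The large eigenvalues form pairs near $(\pi k)^2$, where $(-1)^k=\vartheta$ and the sign $\vartheta$ is fixed by the boundary conditions.

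By [1, Theorem 2], the root functions contain a Riesz basis if and only if all but finitely many of these pairs are double eigenvalues. Such potentials were later studied through the inverse problem; see [2, 4]. The following statement describes all of them directly. Put
$$b_k(q)=2\int_0^1q(x)\sin2\pi kx\,dx,\qquad I_K=\{k>K:(-1)^k=\vartheta\}.$$

**Theorem 4.** *For every $M>0$ the following holds for all sufficiently large $K$. Let $\|q_0\|_{L_1}\le M$, and let $b_k(q_0)=0$ for $k\in I_K$. Then there is exactly one function*
$$v=\sum_{k\in I_K}v_k\sin2\pi kx,\qquad \|v\|_{L_2}\le1,$$
*such that, for the potential $q_0+v$, the $k$th pair is a double eigenvalue for every $k\in I_K$. Moreover, $\|v\|_{L_2}=O(K^{-1/2})$. Every summable potential with asymptotically multiple spectrum arises in this way.*

Proof. Let $y_1,y_2$ be the solutions with unit Cauchy data at $x=0$. The characteristic determinant is proportional to
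$$\Phi(\mu)=\tfrac12\big(y_1(1)+y_2'(1)\big)-\vartheta+\tfrac{\kappa}{2}\big(y_1(1)-y_2'(1)\big)+\beta y_2(1),$$
where $\kappa=(A_{14}-A_{23})/(A_{14}+A_{23})\ne0$ and $\beta$ is a constant. One iteration of the integral equations for $y_1,y_2$ gives
$$\Phi(\mu)=\cos\mu-\vartheta+\frac{\kappa}{2\mu}\int_0^1q(x)\sin\mu(1-2x)\,dx+\Big(\beta+\frac12\int_0^1q\,dx\Big)\frac{\sin\mu}{\mu}+O(\mu^{-2}).$$
This is uniform for $|\operatorname{Im}\mu|\le2$ and $\|q\|_{L_1}\le M+2$.

Hence, for large $k$ with $(-1)^k=\vartheta$, the function $\Phi$ has a unique critical point $\mu_k=\pi k+O(1/k)$ near $\pi k$, and this point depends holomorphically on $q$. The critical value is
$$\Phi(\mu_k)=-\frac{\vartheta\kappa}{4\pi k}\big(b_k(q)-\varrho_k(q)\big),$$
where $\varrho_k$ is holomorphic in $q$ and $|\varrho_k(q)|\le c_M/k$. The $k$th pair is double exactly when $\Phi(\mu_k)=0$.

We must therefore solve $v_k=\varrho_k(q_0+v)$ for $k\in I_K$. By the Cauchy inequality, the right-hand side defines a map of the ball $\|v\|_{L_2}\le1$ whose size and Lipschitz constant are both $O(K^{-1/2})$. This gives existence, uniqueness and the estimate.

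Conversely, suppose that the spectrum of $q$ is asymptotically multiple. Then $b_k(q)=O(1/k)$ for $(-1)^k=\vartheta$. For large $K$, the function $v=\sum_{k\in I_K}b_k(q)\sin2\pi kx$ satisfies $\|v\|_{L_2}\le1$. The potential $q_0=q-v$ then meets the hypotheses with $M=\|q\|_{L_1}+1$. Theorem 4 is proved.

&nbsp;
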